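\documentclass[a4paper,english,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}
\hypersetup{hidelinks}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}


\begin{document}

\title{A short proof of blow-up for semilinear damped wave equations in Einstein--de~Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of Palmieri's blow-up results and lifespan estimates for the semilinear damped wave equation in generalized Einstein--de Sitter spacetime. A monotonicity formula and Hardy's inequality yield a closed integro-differential inequality for the space average of a solution. A single lemma on ordinary differential inequalities then settles the subcritical case and both critical cases. The proof needs no theory of special functions, no representation formula and no iteration. It works for every nonnegative damping constant.
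\end{abstract}

\begin{flushleft}
\textbf{AMS Classification (2020)} Primary: 35B44, 35L05, 35L71; Secondary: 35B33, 26D15
\end{flushleft}

\section{Introduction}

Blow-up for the semilinear wave equation in Einstein--de Sitter spacetime was studied in \cite{GY,PalA}. In \cite{Pal}, Palmieri extended these results to the Cauchy problem
\begin{align}\label{CP}
\begin{cases}
u_{tt}-t^{-2k}\Delta u+\mu\,t^{-1}u_t=|u|^p, & x\in\R^n,\ t\in(1,T),\\
u(1,x)=\varepsilon u_0(x),\quad u_t(1,x)=\varepsilon u_1(x), & x\in\R^n,
\end{cases}
\end{align}
where $n\geqslant1$, $k\in[0,1)$, $\mu\geqslant0$, $p>1$ and $\varepsilon>0$. Two exponents govern this problem. The first is of Strauss type. Put
\begin{align}\label{theta}
\theta\doteq 1-k+\left((1-k)\tfrac{n+1}{2}+\tfrac{\mu+3k}{2}\right)p-\left((1-k)\tfrac{n-1}{2}+\tfrac{\mu-k}{2}\right)p^2 .
\end{align}
If the last bracket is positive, $p_0=p_0\big(k,n+\frac{\mu}{1-k}\big)$ is the positive root of $\theta=0$. Otherwise $p_0\doteq\infty$. In both cases $\theta>0$ for $1<p<p_0$. The second exponent is of Fujita type:
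\begin{align*}
p_1=p_1(k,n)\doteq1+\frac{2}{(1-k)n}.
\end{align*}
The results of \cite{Pal} give blow-up, with upper bounds for the lifespan, for $1<p\leqslant\max\{p_0,p_1\}$. In the case $p=p_0$ they require $\mu\notin(k,2-k)$.

The case $p=p_0$ is the hard one, and we know of three approaches to it for this equation and its close relatives.
\begin{itemize}
\item The proof in \cite{Pal} follows Wakasa and Yordanov \cite{WY}. Solutions of the adjoint equation are built from modified Bessel functions, superposed over all frequencies, and estimated from above and below. The conclusion comes from an iteration with the slicing method of \cite{AKT}.
\item One may use a slowly decaying adjoint solution as a weight for $|u|^p$, as in Zhou and Han \cite{ZH} or in the simpler scheme of Ikeda, Sobajima and Wakasa \cite{ISW}. The weight is a hypergeometric function \cite{IS,LG,MNS} or an integral of Bessel functions \cite{FLT}. Its behavior near the light cone must be determined, and a separate lower bound for the nonlinear term is needed.
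\item Lai, Palmieri and Takamura \cite{LPT} follow Yordanov and Zhang \cite{YZ} and Takamura and Wakasa \cite{TW}. They combine the Radon transform, a representation formula with a hypergeometric kernel, an iteration and a Kato-type lemma. This removes the restriction on $\mu$ for classical solutions, under the additional condition $u_1\geqslant(1-\mu)u_0$ when $\mu<1$.
\end{itemize}
Problem \eqref{CP} was also treated independently by Tsutaya and Wakasugi \cite{TsW}. As noted in \cite{Pal}, their critical result restricts the size of the support of the data.

In this paper we prove all three theorems of \cite{Pal} by one argument, in which no solution of the linear equation is computed. We test the equation against the time-independent functions $\varphi(\lambda x)$, where $\varphi$ is the function of Yordanov and Zhang \cite{YZ}. The inequality $a^2+b^2\geqslant2ab$ shows that the resulting functional with $\lambda=s^{k-1}$ controls, at all later times, the space average of $u$ at time $s$. Hardy's inequality adds up this information over all $s$. The outcome is an inequality for the space average alone, and one integration against a cut-off function gives the lifespan estimates.

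The idea of using $\varphi(\lambda x)$ for a whole range of $\lambda$ comes from \cite{WY}. The closest precedent for our main estimate, Proposition \ref{Prop main}, is the iteration frame of \cite{TW,LPT}, which rests on the $L^p$ estimate for the Radon transform in \cite{YZ}. The Hardy inequality we use is classical \cite[Chapter IX]{HLP}, and the cut-off argument is a one-dimensional instance of the test function method \cite{MP}. Our contribution is the direct derivation of Proposition \ref{Prop main} from Lemma \ref{Lemma growth}, and its use without iteration. No result of the papers above is assumed in the proofs.

\subsection{Notations}

We set $\kappa\doteq1-k$, $\phi_k(t)\doteq t^{\kappa}/\kappa$ and $A_k(t)\doteq\phi_k(t)-\phi_k(1)$. The ball of radius $R$ centered at the origin is $B_R$, and $p'\doteq p/(p-1)$. The surface measure on $\mathbb{S}^{n-1}$ is $\mathrm{d}\omega$; for $n=1$ it is the counting measure on $\{\pm1\}$. Constants, including those implicit in $\lesssim$, $\gtrsim$ and $\approx$, depend at most on $n,k,\mu,p,R,u_0,u_1$. In particular, they never depend on $\varepsilon$ or $T$.

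\subsection{Main results}

We use the same class of solutions as \cite{Pal}.

\begin{definition}\label{Def}
Let $u_0\in H^1(\R^n)$, $u_1\in L^2(\R^n)$ and $T\in(1,\infty]$. An \emph{energy solution} of \eqref{CP} on $[1,T)$ is a function
\begin{align*}
u\in\mathcal{C}\big([1,T),H^1(\R^n)\big)\cap\mathcal{C}^1\big([1,T),L^2(\R^n)\big)\cap L^p_{\mathrm{loc}}\big([1,T)\times\R^n\big)
\end{align*}
with $u(1,\cdot)=\varepsilon u_0$ such that, for all $\psi\in\mathcal{C}_0^\infty([1,T)\times\R^n)$ and $t\in(1,T)$,
\begin{align}
&\int_{\R^n}u_t(t,x)\psi(t,x)\dd x+\int_1^t\!\int_{\R^n}\big(-u_s\psi_s+s^{-2k}\nabla u\cdot\nabla\psi+\mu s^{-1}u_s\psi\big)\dd x\dd s\notag\\
&\qquad=\varepsilon\int_{\R^n}u_1(x)\psi(1,x)\dd x+\int_1^t\!\int_{\R^n}|u|^p\psi\dd x\dd s.\label{weak}
\end{align}
\end{definition}

The following hypothesis is in force throughout the paper.
\begin{itemize}
\item[(H)] The data $u_0\in H^1(\R^n)$ and $u_1\in L^2(\R^n)$ are nonnegative, not both zero, and supported in $B_R$. The function $u$ is an energy solution of \eqref{CP} on $[1,T)$, and $\operatorname{supp}u(t,\cdot)\subset B_{R+A_k(t)}$ for all $t\in(1,T)$.
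\end{itemize}

\begin{theorem}[Subcritical case]\label{Thm sub}
Assume \textup{(H)} and $1<p<\max\{p_0,p_1\}$. Then $T<\infty$, and for $\varepsilon\in(0,1]$
\begin{align*}
T\leqslant\begin{cases}C\varepsilon^{-\frac{p(p-1)}{\theta}}&\text{if } p<p_0,\\[2pt] C\varepsilon^{-\left(\frac{2}{p-1}-(1-k)n\right)^{-1}}&\text{if } p<p_1.\end{cases}
\end{align*}
\end{theorem}

\begin{theorem}[Critical case: part I]\label{Thm I}
Assume \textup{(H)} and $p=p_0<\infty$. Then $T<\infty$, and $T\leqslant\exp\big(C\varepsilon^{-p(p-1)}\big)$ for $\varepsilon\in(0,1]$.
\end{theorem}

\begin{theorem}[Critical case: part II]\label{Thm II}
Assume \textup{(H)} and $p=p_1$. Then $T<\infty$, and $T\leqslant\exp\big(C\varepsilon^{-(p-1)}\big)$ for $\varepsilon\in(0,1]$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.2, 1.3 and 1.4 of \cite{Pal}. Each of them holds for all $\mu\geqslant0$ and all $R>0$. In particular, Theorem \ref{Thm I} includes the range $k<\mu<2-k$, which is excluded there.
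\end{remark}

Section \ref{Sec average} derives the inequality for the space average, and Section \ref{Sec test} converts it into bounds for $T$. The three theorems are read off from these bounds in Section \ref{Sec cases}.

\section{Estimates for the space average}\label{Sec average}

\subsection{Auxiliary functionals}

Let $\varphi(x)\doteq|\mathbb{S}^{n-1}|^{-1}\int_{\mathbb{S}^{n-1}}\e^{x\cdot\omega}\dd\omega$. We need only the standard properties
\begin{align}\label{phi}
\Delta\varphi=\varphi,\qquad 1\leqslant\varphi(x)\lesssim(1+|x|)^{-\frac{n-1}{2}}\e^{|x|}.
\end{align}
The identity follows by differentiation, and the lower bound by pairing $\omega$ with $-\omega$. The upper bound is clear for $n=1$. For $n\geqslant2$ it follows from
\begin{align*}
\e^{-|x|}\varphi(x)=c_n\int_0^\pi\e^{-|x|(1-\cos\vartheta)}\sin^{n-2}\vartheta\dd\vartheta\leqslant c_n\int_0^\pi\e^{-2|x|\vartheta^2/\pi^2}\vartheta^{n-2}\dd\vartheta .
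\end{align*}

For $\lambda\geqslant0$ define
\begin{align*}
F_\lambda(t)\doteq\int_{\R^n}u(t,x)\varphi(\lambda x)\dd x,\qquad U(t)\doteq F_0(t)=\int_{\R^n}u(t,x)\dd x,\qquad N(t)\doteq\int_{\R^n}|u(t,x)|^p\dd x.
\end{align*}
By (H), $F_\lambda\in\mathcal{C}^1([1,T))$ and $N\in L^1_{\mathrm{loc}}([1,T))$. In \eqref{weak} take $\psi$ equal to $\varphi(\lambda x)$ near $[1,t]\times\overline{B}_{R+A_k(t)}$. This shows that $F_\lambda'$ is locally absolutely continuous, that $F^{(j)}_\lambda(1)=\varepsilon\int u_j(x)\varphi(\lambda x)\dd x$ for $j=0,1$, and that
\begin{align}\label{ODE F}
(t^\mu F_\lambda')'=\lambda^2t^{\mu-2k}F_\lambda+t^\mu\int_{\R^n}|u(t,x)|^p\varphi(\lambda x)\dd x .
\end{align}
Here and below, relations involving $N$ or derivatives of absolutely continuous functions hold almost everywhere.

The numbers $F_\lambda(1)$ and $F'_\lambda(1)$ are nonnegative and not both zero, so $F_\lambda>0$ just after $t=1$. As long as $F_\lambda>0$, equation \eqref{ODE F} keeps $F_\lambda'\geqslant0$, so $F_\lambda$ cannot return to zero. Since $\varphi\geqslant1$, it follows that $(t^\mu F_\lambda')'\geqslant t^\mu N=(t^\mu U')'$, and the initial values of $F_\lambda$ and $U$ are ordered in the same way. Hence
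\begin{align}\label{signs}
F_\lambda\geqslant U>0\quad\text{and}\quad F_\lambda'\geqslant0\qquad\text{on }(1,T),\ \text{for all }\lambda\geqslant0.
\end{align}
Moreover, $t^\mu U'(t)\geqslant U'(1)$ gives
\begin{align}\label{U eps}
U(t)\geqslant U(1)+U'(1)\int_1^2s^{-\mu}\dd s\gtrsim\varepsilon\qquad\text{for }2\leqslant t<T.
\end{align}

\subsection{Lower bound for the auxiliary functionals}

\begin{lemma}\label{Lemma growth}
Let $1<s\leqslant t<T$ and $\lambda=s^{-\kappa}$. Then, uniformly in $s$ and $t$,
\begin{align*}
F_\lambda(t)\gtrsim U(s)\,(t/s)^{\frac{k-\mu}{2}}\,\e^{\lambda\phi_k(t)}.
\end{align*}
\end{lemma}

\begin{proof}
Put $y(\tau)\doteq F_\lambda(s\tau)/U(s)$ for $1\leqslant\tau<T/s$. By \eqref{ODE F}, \eqref{signs} and the choice of $\lambda$,
\begin{align*}
y\geqslant1,\qquad y'\geqslant0,\qquad(\tau^\mu y')'\geqslant\tau^{\mu-2k}y.
\end{align*}
Since $\lambda\phi_k(t)=\phi_k(t/s)$, it suffices to prove $y^2\geqslant cw$, where $w(\tau)\doteq\tau^{k-\mu}\e^{2\phi_k(\tau)}$ and $c\doteq\frac16\e^{-2\phi_k(2)}$. For $\tau\leqslant2$ this holds because $cw\leqslant1$.

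Suppose now that $T/s>2$. The function $E\doteq\tau^\mu yy'\geqslant0$ satisfies
\begin{align}\label{monotone}
E'\geqslant\tau^\mu\big((y')^2+\tau^{-2k}y^2\big)\geqslant2\tau^{-k}E .
\end{align}
The first inequality gives $E'\geqslant\frac14$ on $[1,2]$, so $E(2)\geqslant\frac14$. The second shows that $\e^{-2\phi_k}E$ is nondecreasing. Therefore, for $\tau\geqslant2$,
\begin{align*}
(y^2)'=2\tau^{-\mu}E\geqslant3c\,\tau^{-\mu}\e^{2\phi_k(\tau)}\geqslant c\big(2+(k-\mu)\tau^{k-1}\big)\tau^{-\mu}\e^{2\phi_k(\tau)}=cw'.
\end{align*}
Integration from $2$ to $\tau$ finishes the proof.
\end{proof}

\subsection{Lower bounds for the nonlinear term}

H\"older's inequality and the support condition give the usual estimate
\begin{align}\label{Holder}
N(t)\gtrsim t^{-\kappa n(p-1)}U(t)^p.
\end{align}
The next estimate also takes the earlier values of $U$ into account.

\begin{proposition}\label{Prop main}
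Let $\alpha\doteq\frac p2\big(\kappa(n+1)+k-\mu\big)-\kappa$. Then, for $t\in(1,T)$,
\begin{align}\label{main}
N(t)\gtrsim t^{-\kappa n(p-1)}\int_1^t(t/s)^{\alpha}\,U(s)^p\,\frac{\mathrm{d}s}{s}.
\end{align}
\end{proposition}

\begin{proof}
Fix $t$ with $N(t)<\infty$ and let $r\doteq R+\phi_k(t)\approx t^\kappa$, so that $u(t,\cdot)$ is supported in $B_r$. Define
\begin{align*}
g(\rho)\doteq(r-\rho)^{n-1}\int_{\mathbb{S}^{n-1}}|u(t,(r-\rho)\omega)|\dd\omega\quad\text{for }0<\rho<r,\qquad g(\rho)\doteq0\quad\text{for }\rho\geqslant r,
\end{align*}
and, for $h>0$,
\begin{align*}
G(h)\doteq\int_0^\infty K(z)\,g(hz)\dd z,\qquad\text{where }K(z)\doteq(1+z)^{\frac{n-1}{2}}\e^{-z}.
\end{align*}
Minkowski's integral inequality gives Hardy's inequality
\begin{align*}
\|G\|_{L^p(0,\infty)}\leqslant\|g\|_{L^p(0,\infty)}\int_0^\infty K(z)z^{-1/p}\dd z ,
\end{align*}
and the last integral is finite because $p>1$. Together with H\"older's inequality on the sphere, this yields
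\begin{align}\label{Hardy}
\int_0^\infty G(h)^p\dd h\lesssim\int_0^\infty g(\rho)^p\dd\rho\lesssim t^{\kappa(n-1)(p-1)}N(t).
\end{align}

If $|x|=r-\rho$ with $0<\rho<r$, then $r/h\leqslant(1+|x|/h)(1+\rho/h)$. So \eqref{phi} implies $\varphi(x/h)\lesssim(h/r)^{\frac{n-1}{2}}\e^{r/h}K(\rho/h)$. Integrating against $|u(t,\cdot)|$, we obtain
\begin{align*}
F_{1/h}(t)\lesssim(h/r)^{\frac{n-1}{2}}\,\e^{r/h}\,h\,G(h).
\end{align*}
Now take $h=s^\kappa$ with $1<s\leqslant t$ and compare with Lemma \ref{Lemma growth}. The exponentials cancel, since $\e^{r/h}\leqslant\e^R\e^{\phi_k(t)/h}$, and we are left with
\begin{align*}
(t/s)^{\frac{\kappa(n+1)+k-\mu}{2}}\,U(s)\lesssim t^\kappa\,G(s^\kappa).
\end{align*}
Raise this to the power $p$ and integrate over $1<s<t$ with respect to $(s/t)^\kappa\,\mathrm{d}s/s=\mathrm{d}h/(\kappa t^{\kappa})$. By \eqref{Hardy},
\begin{align*}
\int_1^t(t/s)^\alpha\,U(s)^p\,\frac{\mathrm{d}s}{s}\lesssim t^{\kappa(p-1)}\int_0^\infty G(h)^p\dd h\lesssim t^{\kappa n(p-1)}N(t),
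\end{align*}
which is \eqref{main}.
\end{proof}

\section{Test function argument}\label{Sec test}

\subsection{A lemma on differential inequalities}

\begin{lemma}\label{Lemma ODE}
Let $a\geqslant0$, $b>0$, $S\in[2,\infty)$, and let $P$ be a real polynomial of degree at most two. Let $W,Z\geqslant0$ be functions on $[0,S]$ such that $W$, $W'$ and $Z$ are absolutely continuous and
\begin{align*}
Z'\geqslant aZ+bW^p,\qquad Z\leqslant P(\partial_\sigma)W.
\end{align*}
Then $Z(1)\leqslant C\min\big\{\e^{-aS},S^{-\frac{1}{p-1}}\big\}$, where $C$ depends only on $a,b,p$ and $P$.
\end{lemma}

\begin{proof}
Fix an integer $q\geqslant3p'$ and a smooth nonincreasing function $\zeta$ on $[0,1]$ that equals $1$ near $0$ and $0$ near $1$. Given $\sigma_0\in[1,S-1]$, let $L\doteq S-\sigma_0\geqslant1$ and $\chi(\sigma)\doteq\zeta\big((\sigma-\sigma_0)/L\big)^q$. Then $-\chi'$ is nonnegative and compactly supported in $(\sigma_0,S)$. Since $q-3\geqslant q/p$, we have $|\chi^{(j)}|\leqslant CL^{-1}\chi^{1/p}$ for $j=1,2,3$. Integration by parts and Young's inequality give, with all integrals over $[\sigma_0,S]$,
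\begin{align*}
Z(\sigma_0)+b\int W^p\chi&\leqslant Z(\sigma_0)+\int Z'\chi=\int(-\chi')Z\leqslant\int(-\chi')\,P(\partial_\sigma)W\\
&=-\int W\,P(-\partial_\sigma)\chi'\leqslant\frac CL\int W\chi^{1/p}\leqslant b\int W^p\chi+CL^{1-p'}.
\end{align*}
Using also $Z'\geqslant aZ$, we find
\begin{align*}
\e^{a(\sigma_0-1)}Z(1)\leqslant Z(\sigma_0)\leqslant C(S-\sigma_0)^{-\frac1{p-1}}.
\end{align*}
The choices $\sigma_0=S-1$ and $\sigma_0=1$ give the two bounds.
\end{proof}

\subsection{Application to the space average}

Set
\begin{align*}
\delta\doteq\frac{2}{p-1}-\kappa n,\qquad\gamma\doteq\alpha+p\delta=\frac{2p}{p-1}-\kappa-\frac p2\big(\kappa(n-1)+\mu-k\big)=\frac{\theta}{p-1},
\end{align*}
where the last equality is a rearrangement of \eqref{theta}. Thus $\delta>0$ for $p<p_1$ and $\delta=0$ for $p=p_1$. Likewise, $\gamma>0$ for $p<p_0$ and $\gamma=0$ for $p=p_0$.

\begin{proposition}\label{Prop life}
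Let $2\leqslant S<\log T$. Then
\begin{align}
\varepsilon^p&\lesssim\min\big\{\e^{-\gamma S},S^{-\frac1{p-1}}\big\}\qquad\text{if }\gamma\geqslant0,\label{Strauss}\\
\varepsilon&\lesssim\min\big\{\e^{-\delta S},S^{-\frac1{p-1}}\big\}\qquad\text{if }\delta\geqslant0.\label{Fujita}
\end{align}
\end{proposition}

\begin{proof}
Write $t=\e^\sigma$ and $W(\sigma)\doteq t^\delta U(t)$. By \eqref{U eps}, $W\gtrsim\varepsilon$ on $[\log2,1]$. The equation $U''+\mu t^{-1}U'=N$ becomes
\begin{align}\label{ODE W}
(\partial_\sigma-\delta)(\partial_\sigma-\delta+\mu-1)W=t^{2+\delta}N(t).
\end{align}
Note that $2+\delta-\kappa n(p-1)=p\delta$.

For $\gamma\geqslant0$ we choose
\begin{align*}
Z(\sigma)\doteq\int_0^\sigma\e^{\gamma(\sigma-\tau)}W(\tau)^p\dd\tau .
\end{align*}
Then $Z'=\gamma Z+W^p$ and $Z(1)\gtrsim\varepsilon^p$. Estimate \eqref{main} says exactly that $Z\lesssim t^{2+\delta}N$. In view of \eqref{ODE W}, Lemma \ref{Lemma ODE} applies with $a=\gamma$ and gives \eqref{Strauss}.

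For $\delta\geqslant0$ we choose instead
\begin{align*}
Z(\sigma)\doteq t^\delta\big(tU'(t)+(\mu+1)U(t)\big)=W'+(\mu+1-\delta)W .
\end{align*}
Since $U'\geqslant0$, we have $Z\geqslant W$, and in particular $Z(1)\gtrsim\varepsilon$. By \eqref{Holder},
\begin{align*}
Z'-\delta Z=t^\delta\big(t^2N(t)+2tU'(t)\big)\geqslant t^{2+\delta}N(t)\gtrsim W^p .
\end{align*}
Lemma \ref{Lemma ODE} with $a=\delta$ gives \eqref{Fujita}.
\end{proof}

\section{Subcritical and critical cases}\label{Sec cases}

If $p\leqslant\max\{p_0,p_1\}$, Proposition \ref{Prop life} bounds $S$ from above, so $T<\infty$ for every $\varepsilon>0$. For $T\leqslant\e^2$ and $\varepsilon\leqslant1$ the lifespan estimates are trivial. We may therefore assume $T>\e^2$ and let $S\uparrow\log T$ in Proposition \ref{Prop life}.

\begin{proof}[Proof of Theorem \ref{Thm sub}]
If $p<p_0$, then $\gamma>0$, and \eqref{Strauss} gives $T\lesssim\varepsilon^{-p/\gamma}=\varepsilon^{-p(p-1)/\theta}$. If $p<p_1$, then $\delta>0$, and \eqref{Fujita} gives $T\lesssim\varepsilon^{-1/\delta}$.
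\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm I}]
Here $\gamma=0$, and \eqref{Strauss} gives $\log T\lesssim\varepsilon^{-p(p-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm II}]
Here $\delta=0$, and \eqref{Fujita} gives $\log T\lesssim\varepsilon^{-(p-1)}$.
\end{proof}

\section{Final remarks}

Estimate \eqref{main} replaces two separate steps of the earlier proofs. The part $2\leqslant s\leqslant\e$ of the integral, together with \eqref{U eps}, already gives the first lower bound $N(t)\gtrsim\varepsilon^pt^{\alpha-\kappa n(p-1)}$, which is usually derived from a separate adjoint solution. The full integral supplies the logarithmic gain at $p=p_0$, because for $\gamma=0$ all dyadic scales $s$ enter with the same weight.

The condition $\mu\notin(k,2-k)$ arises in \cite{Pal} from a comparison with explicit subsolutions, whose error term has the sign of $(k-\mu)(k+\mu-2)$. Inequality \eqref{monotone} has no such error term. We also avoid the substitution $v=t^{\mu-1}u$ used there for $\mu\leqslant k$. That substitution produces the initial velocity $\varepsilon(u_1+(\mu-1)u_0)$, which need not be nonnegative under (H).

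The assumption $k\geqslant0$ was not needed in the proofs. The three theorems therefore hold for all $k<1$, which includes the Tricomi-type equations with data at $t=1$. For $k=\mu=0$ and $n\geqslant2$, the argument gives a short proof of the blow-up part of the Strauss conjecture for data as in (H), with the sharp critical lifespan bound of \cite{TW,ZH}.

\begin{thebibliography}{99}

\bibitem{AKT} R. Agemi, Y. Kurokawa, H. Takamura, Critical curve for $p$-$q$ systems of nonlinear wave equations in three space dimensions, \emph{J. Differential Equations} \textbf{167} (2000), 87--133.

\bibitem{FLT} M. Fan, N.-A. Lai, H. Takamura, Blow-up of solutions to the Euler-Poisson-Darboux equation with critical power nonlinearity, arXiv:2603.19614.

\bibitem{GY} A. Galstian, K. Yagdjian, Finite lifespan of solutions of the semilinear wave equation in the Einstein--de Sitter spacetime, \emph{Rev. Math. Phys.} \textbf{32} (2020), 2050018.

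\bibitem{HLP} G. H. Hardy, J. E. Littlewood, G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{IS} M. Ikeda, M. Sobajima, Life-span of solutions to semilinear wave equation with time-dependent critical damping for specially localized initial data, \emph{Math. Ann.} \textbf{372} (2018), 1017--1040.

\bibitem{ISW} M. Ikeda, M. Sobajima, K. Wakasa, Blow-up phenomena of semilinear wave equations and their weakly coupled systems, \emph{J. Differential Equations} \textbf{267} (2019), 5165--5201.

\bibitem{LPT} N.-A. Lai, A. Palmieri, H. Takamura, A blow-up result for the semilinear Euler-Poisson-Darboux-Tricomi equation with critical power nonlinearity, arXiv:2405.16145.

\bibitem{LG} Y. Li, F. Guo, Lifespan estimate for the semilinear regular Euler-Poisson-Darboux-Tricomi equation, arXiv:2502.02084.

\bibitem{MNS} D. Marcon, W. Nunes do Nascimento, M. C. Santos, Blow-up for a semilinear Tricomi equation in the oscillatory regime at the critical Strauss-type exponent, arXiv:2609.28389.

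\bibitem{MP} E. Mitidieri, S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, \emph{Proc. Steklov Inst. Math.} \textbf{234} (2001).

\bibitem{PalA} A. Palmieri, Lifespan estimates for local solutions to the semilinear wave equation in Einstein--de Sitter spacetime, arXiv:2009.04388.

\bibitem{Pal} A. Palmieri, Blow-up results for semilinear damped wave equations in Einstein--de Sitter spacetime, \emph{Z. Angew. Math. Phys.} \textbf{72} (2021). We refer to the arXiv version of September 2020.

\bibitem{TW} H. Takamura, K. Wakasa, The sharp upper bound of the lifespan of solutions to critical semilinear wave equations in high dimensions, \emph{J. Differential Equations} \textbf{251} (2011), 1157--1171.

\bibitem{TsW} K. Tsutaya, Y. Wakasugi, Blow up of solutions of semilinear wave equations in Friedmann--Lema\^itre--Robertson--Walker spacetime, \emph{J. Math. Phys.} \textbf{61} (2020), 091503.

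\bibitem{WY} K. Wakasa, B. Yordanov, Blow-up of solutions to critical semilinear wave equations with variable coefficients, \emph{J. Differential Equations} \textbf{266} (2019), 5360--5376.

\bibitem{YZ} B. Yordanov, Q. S. Zhang, Finite time blow up for critical wave equations in high dimensions, \emph{J. Funct. Anal.} \textbf{231} (2006), 361--374.

\bibitem{ZH} Y. Zhou, W. Han, Life-span of solutions to critical semilinear wave equations, \emph{Comm. Partial Differential Equations} \textbf{39} (2014), 439--451.

\end{thebibliography}

\end{document}
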